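# Sharp convergence rates for Markov chains in stationary random environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerencsér and Rásonyi studied convergence in weighted total variation of Markov chains in a stationary random environment. They assumed drift and minorization conditions, together with a condition on the running maximum of the environment. We replace the last condition by a single first-moment condition, which cannot be weakened. Our convergence rate depends only on the one-dimensional marginal of the environment. Under the minorization used in their proof, this rate is optimal for every choice of the coefficients and of the marginal. Under the weaker minorization in their statement, we show that their rate can fail, and we prove a replacement. The method also improves the known rates for chains that contract only on average.

## 1. Setting and previous results

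Let $\mathcal X,\mathcal Y$ be Polish spaces and $Y=(Y_t)_{t\in\mathbb Z}$ a stationary $\mathcal Y$-valued process. Let $Q(y)=Q(y,\cdot,\cdot)$ be a measurable family of Markov kernels on $\mathcal X$. The process $X$ satisfies
$$P(X_{t+1}\in\cdot\mid Y,X_0,\dots,X_t)=Q(Y_t,X_t,\cdot),$$
where $X_0$ may depend on $Y$. Write $\mu_n=\mathrm{Law}(X_n)$. Fix a measurable $V:\mathcal X\to[0,\infty)$. For a signed measure $\sigma$, put $\|\sigma\|=|\sigma|(\mathcal X)$ and $\|\sigma\|_V=\int(1+V)\,d|\sigma|$.

### The setting of Gerencsér and Rásonyi

We are given a measurable map $\mathrm{lev}:\mathcal Y\to\mathbb N=\{0,1,\dots\}$, nonincreasing functions $\lambda,\alpha:\mathbb N\to(0,1/3]$, and a nondecreasing function $K:\mathbb N\to[1,\infty)$. Put
$$b=K/\lambda,\qquad N_t=\mathrm{lev}(Y_t),\qquad N=N_0.$$
The drift condition is

**(D)** $\;Q(y)V\le(1-\lambda(m))V+K(m)$ whenever $\mathrm{lev}(y)=m$.

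The minorization condition asks for probability measures $\nu_{y,m}$ such that
$$Q(y,x,\cdot)\ge\alpha(m)\,\nu_{y,m}\quad\text{whenever }V(x)\le4b(m).\tag{1}$$
We distinguish two versions.

**(Loc)** (1) holds when $\mathrm{lev}(y)=m$.

**(Nest)** (1) holds when $\mathrm{lev}(y)\le m$.

The main theorem of [GR] (Theorem 2.11) assumes (D), (Loc), $E[V(X_0)^2+V(X_1)^2]<\infty$, and
$$P\Big(\max_{1\le i\le t}N_i\ge g(t)\Big)\le\ell(t),$$
with $g$ nondecreasing and $\ell\le1$ nonincreasing. It asserts that, for some limit law $\mu_*$,
$$\|\mu_n-\mu_*\|_V\le C\,(r_1(n)+r_2(n)),\tag{2}$$
provided the following series converge:
$$r_1(n)=\sum_{k\ge n}\Big(\frac K\alpha\, e^{-k\alpha\lambda/2}\Big)(g(k)),\qquad r_2(n)=\sum_{k\ge n}\Big(\frac K{\alpha^2\lambda}\Big)(g(k+1))\,\sqrt{\ell(k)}.$$
The proof applies (1) at every time in a window, with $m$ the largest level in that window. It therefore uses (Nest). Section 2 shows that the distinction matters.

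### Later work

Later papers allow contraction on average. They assume
$$Q(y)V\le\gamma(y)V+K(y),\qquad Q(y,x,\cdot)\ge a(y)\nu_y\ \text{ whenever }V(x)\le R(y),\tag{G}$$
where $\gamma,R>0$, $K\ge1$ and $a\in(0,1]$ are measurable functions of $y$.

* Lovas and Rásonyi [LR] assume
$$\bar\gamma:=\limsup_n E^{1/n}\big[K(Y_0)\gamma(Y_1)\cdots\gamma(Y_n)\big]<\frac1{1+\varepsilon},\qquad R=\frac{2K}{\varepsilon\gamma},\tag{3}$$
with a slightly stronger restriction on $\varepsilon>0$ and a tail condition on $1/a(Y_0)$. Their total variation rate is at best $e^{-cn^{1/3}}$.
* Lovas [L] obtains $e^{-c\sqrt n}$ under (3) when $\inf a>0$.
* Truquet [T] proves total variation convergence, and ergodicity of the stationary solution in an ergodic environment. He needs only logarithmic moments, but assumes that all sublevel sets of $V$ are small, and gives no rate for $\mu_n$.
* Further rates are known under extra hypotheses: a mixing environment [LT], pathwise contraction up to a bounded perturbation [LRT], or mixing and a random Doeblin condition [H]. An exponential rate is known when $\sup\gamma<1$ and the other coefficients are uniform; see [LT].

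These results concern unweighted distances. To my knowledge, (2) has remained the best weighted rate for a general stationary environment, and no matching lower bounds were known.

**Notation.** A subscript $t$ means evaluation at the environment at time $t$, as in $\lambda_t=\lambda(N_t)$ or $\gamma_t=\gamma(Y_t)$. Under (D) we set $\gamma_t=1-\lambda_t$. In both settings,
$$\Pi_{s,t}=\prod_{s\le r<t}\gamma_r,\qquad U_t=\sum_{s<t}K_s\Pi_{s+1,t}.$$
Thus $U_t\ge1$ and $U_{t+1}=\gamma_tU_t+K_t$.

## 2. New results

Define two functions on $\mathbb N$:
$$T_{\rm nest}=\frac1\lambda+\frac1\alpha,\qquad T_{\rm loc}=\frac{\log(1+K)}{\lambda}+\frac{\log(1+\lambda K)}{\alpha\lambda}.$$
Both are nondecreasing, since $\lambda^{-1}\log(1+\lambda K)=\int_0^K(1+\lambda x)^{-1}dx$. For either choice of $T$, set
$$\mathcal R_T(x)=E\big[b(N)\,e^{-x/T(N)}\big].$$

**Theorem 1.** *Assume (D) and $E\,b(N)<\infty$. Assume either (Nest), with $T=T_{\rm nest}$, or (Loc), with $T=T_{\rm loc}$. There is a probability $\mu_*$ with $\mu_*V\le E\,b(N)$ such that, whenever $EV(X_0)<\infty$,*
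$$\|\mu_n-\mu_*\|_V\le500\,\mathcal R_T(n/800)+8\,E\big[V(X_0)\Pi_{0,\lfloor n/5\rfloor}\big]\qquad(n\ge0).\tag{4}$$
*Both terms tend to zero. If $X_0$ is independent of $Y$, or if $V(X_0)\le U_0$, the second term is at most a constant times the first.*

**Theorem 2 (sharpness).** *Fix any $\lambda,\alpha,K$ as above and any law for $N$. In each example below, $N$ has this law and $Y$ is a stationary, irreducible, aperiodic Markov chain on a countable set.*

*(a) There is a system satisfying (D) and (Nest), with deterministic $X_0$, with the following properties. If $E\,b(N)=\infty$, then $\mu_nV\to\infty$. If $E\,b(N)<\infty$, then*
$$\|\mu_n-\mu_*\|_V\ge\tfrac12\,\mathcal R_{T_{\rm nest}}(6n)\qquad(n\ge1).$$

*(b) Suppose $\inf\lambda>0$ and $E\,b(N)<\infty$. There are a system satisfying (D) and (Loc), an initial value with $V(X_0)=U_0$, and constants $c,C>0$ such that*
$$\|\mu_n-\mu_*\|_V\ge c\,\mathcal R_{T_{\rm loc}}(Cn)\qquad(n\ge1).$$
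*The same system, started from a suitable deterministic point, satisfies $\|\mu_n-\mu_*\|\ge c\,E\,e^{-Cn/T_{\rm loc}(N)}$.*

Thus $E\,b(N)<\infty$ is exactly the condition on the marginal that guarantees convergence in $\|\cdot\|_V$.

Under (Nest), $\mathcal R_T$ is the exact worst-case rate, up to a constant factor and a linear change of time. The same holds under (Loc) if $\inf\lambda>0$. It also holds under (Loc) if $K$ is bounded, because then $T_{\rm loc}\asymp T_{\rm nest}$. I do not claim optimality under (Loc) in the remaining case. A particular fast-mixing environment may also give faster convergence than the worst case.

**Comparison with [GR].** The hypotheses of [GR] imply $E\,b(N)<\infty$. Under (Nest), (4) implies (2) up to a linear change of time. Both facts are proved in §4.5.

The gain can be large. Suppose $K(m)\asymp m$, $\lambda(m)\asymp\alpha(m)\asymp1/m$ and $P(N\ge m)\asymp m^{-q}$.

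* With $g$ a power and $\ell$ given by the union bound, (2) requires $q>14$ and gives exponents approaching that of $n^{-(q-14)/4}$.
* Theorem 1 requires only $q>2$. Under (Nest) it gives the optimal rate $n^{-(q-2)}$.

**The bound (2) can fail under (Loc) alone.** Take $\lambda=\alpha=1/3$, $K(m)=m+1$ and $P(N=m)=2^{-m-1}$. With $g(t)=t$ and $\ell(t)=t2^{-t}$ for $t\ge1$, the right side of (2) decays exponentially. But $T_{\rm loc}(m)\asymp\log(m+2)$. The term $m=\lfloor\sqrt n\rfloor$ in the last bound of Theorem 2(b) gives $\|\mu_n-\mu_*\|\ge e^{-Cn/\log n}$ for large $n$.

The next corollary strengthens the ergodic theorem [GR, Theorem 2.14]. That theorem treats $|\phi|\le C(1+V^{1/2})$, under extra assumptions, and gives convergence in mean only. For the stationary solution, compare [T].

**Corollary 3.** *In Theorem 1, let $Y$ be ergodic. For every $\mu_*$-integrable $\phi:\mathcal X\to\mathbb R$, we have $\frac1n\sum_{t=1}^n\phi(X_t)\to\mu_*\phi$ almost surely. If $|\phi|^r\le C(1+V)$ for some $r\ge1$, the convergence also holds in $L^r$.*

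Finally we treat contraction on average. Let $\mathcal I$ be the invariant $\sigma$-field of $Y$.

**Theorem 4.** *Assume (G). Fix $\theta>2$ and put*
$$\tilde\gamma=\gamma+\theta K/R,\qquad\chi=\log(1+K/\gamma).$$
*Suppose that $\log K_0$, $\log\gamma_0$ and $\log\tilde\gamma_0$ are integrable, and that $E[\log\tilde\gamma_0\mid\mathcal I]<0$ a.s. There is a probability $\mu_*$ such that $\|\mu_n-\mu_*\|\to0$ whenever $\xi:=E[V(X_0)\mid Y]<\infty$ a.s. Moreover, for all $\delta>0$ and $n\ge1$,*
$$\tfrac12\|\mu_n-\mu_*\|\le E\Big[1\wedge\Big(e^{\delta n}(\xi+U_0)\prod_{t=0}^{n-1}\tilde\gamma_t\Big)\Big]+\frac1\delta\,E\Big[\chi_0\,e^{-(1-2/\theta)\delta n\,a_0/\chi_0}\Big].\tag{5}$$

Here are three consequences.

1. Under (D) and (Loc), take $R=4b$ and $\theta=3$, so that $\tilde\gamma=1-\lambda/4$. Unweighted convergence then needs only $E\log K(N)<\infty$.

2. Assume (3), with $\log K_0$ and $\log\gamma_0$ integrable. Let $X_0$ be independent of $Y$, with $EV(X_0)<\infty$. Then, with no tail condition on $a$,
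$$\|\mu_n-\mu_*\|\le Ce^{-cn}+C\,E\big[\chi_0e^{-cn\,a_0/\chi_0}\big].\tag{6}$$
If $K/\gamma$ is bounded and $\inf a>0$, **the rate is exponential**. This covers the queueing and Langevin models of [LR], for which [LR] gives $e^{-cn^{1/3}}$ and [L] gives $e^{-c\sqrt n}$.

3. Some restriction on $K/\gamma$ is needed for this improvement. In Theorem 2(b), take $\lambda=\alpha=1/3$, $K(m)=2^m$ and $P(N=m)=3\cdot4^{-m-1}$. Then (3) holds with $\varepsilon=1/4$, and the term $m=\lfloor\sqrt n\rfloor$ gives $\|\mu_n-\mu_*\|\ge e^{-C\sqrt n}$. So the exponent $1/2$ in [L] is optimal under the hypotheses of that paper.

**Method and credits.** We dominate the distance between two solutions by a monotone recursion in the plane. The one-step estimate is the usual one behind Harris' theorem [HM, CM]. Counting coupling opportunities is Rosenthal's idea [R, DMR]. The backward construction of the limit follows [GR, T]. The new step is to control the times at which the environment is extreme by first moments, rather than by excluding such times.

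## 3. Reduction to a recursion in the plane

This section applies to all the settings above, provided $U_0<\infty$ a.s. Write $P_t=Q(Y_t)$ and $P_{s,t}=P_s\cdots P_{t-1}$. Let $\mathcal S_t$ be the set of pairs (minorization constant, radius) available at time $t$:

* $\{(\alpha_t,4b_t)\}$ under (Loc);
* $\{(\alpha(m),4b(m)):m\ge N_t\}$ under (Nest);
* $\{(a_t,R_t)\}$ under (G).

For $u,v\ge0$, define
$$F_t(u,v)=\Big(u\wedge\inf_{(a,R)\in\mathcal S_t}\big[(1-a)u+2av/R\big],\ \ \gamma_tv+K_tu\Big).$$
We order pairs coordinatewise. The map $F_t$ is nondecreasing and positively homogeneous, and
$$F_t(1,U_t+z)\le(1,U_{t+1}+\gamma_tz)\qquad(z\ge0).\tag{7}$$

An *orbit* is a sequence with $(u_{t+1},v_{t+1})=F_t(u_t,v_t)$. Along an orbit started from $(1,U_s+z)$, the sequence $u_t$ is nonincreasing. Also $u_t\le v_t$, because $U_s\ge1$ and $K_t\ge1$.

Let $(u_{s,t},v_{s,t})_{t\ge s}$ be the orbit started from $(1,U_s)$ at time $s$. By (7), both coordinates decrease as $s$ decreases. By stationarity,
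$$n\mapsto Ev_{0,n}=Ev_{-n,0}\quad\text{is nonincreasing.}\tag{8}$$

For probabilities $\mu,\mu'$ that integrate $V$, put $d(\mu,\mu')=\frac12\big(\|\mu-\mu'\|,\ |\mu-\mu'|(V)\big)$.

**Lemma 5.** *If $d(\mu,\mu')\le(u,v)$, then $d(\mu P_t,\mu'P_t)\le F_t(u,v)$.*

*Proof.* By monotonicity we may assume $d(\mu,\mu')=(u,v)$. Let $\mu-\mu'=\sigma^+-\sigma^-$ be the Jordan decomposition. Each part has mass $u$, and $\sigma^+V+\sigma^-V=2v$. The inequality $|(\mu-\mu')P_t|\le(\sigma^++\sigma^-)P_t$ gives
$$d(\mu P_t,\mu'P_t)\le(u,\gamma_tv+K_tu).$$

Let $(a,R)\in\mathcal S_t$. By Markov's inequality, $\sigma^\pm(V\le R)\ge u-2v/R$. So $\sigma^+P_t$ and $\sigma^-P_t$ dominate a common measure of mass $a(u-2v/R)_+$. Cancelling it gives $\frac12\|(\mu-\mu')P_t\|\le u-a(u-2v/R)$. ∎

**Lemma 6.** *Suppose $Eu_{0,n}\to0$. There are random probabilities $\pi_t$, given by a fixed measurable function of $(Y_{t+i})_{i\in\mathbb Z}$, such that $\pi_tP_t=\pi_{t+1}$ and $\pi_tV\le U_t$ a.s.*

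*Proof.* Since $K\ge1$ and $U_s<\infty$, we have $\Pi_{r,s}\le U_s$, and $\Pi_{r,s}\to0$ as $r\to-\infty$. Fix $x\in\mathcal X$. The drift condition gives
$$\delta_xP_{r,s}V\le V(x)\Pi_{r,s}+U_s\le(1+V(x))U_s.$$
For $r,r'\le s\le t$, Lemma 5 and homogeneity give
$$\tfrac12\|\delta_xP_{r,t}-\delta_xP_{r',t}\|\le(1+V(x))\,u_{s,t}.$$
As $s\to-\infty$, the right side decreases to $0$ a.s. Hence $\pi_t=\lim_{r\to-\infty}\delta_xP_{r,t}$ exists in total variation, and $\pi_tP_t=\pi_{t+1}$. Testing against $V\wedge M$ and letting $M\to\infty$ gives $\pi_tV\le U_t$. ∎

When Lemma 6 applies, set $\mu_*=E\pi_0$. Let $\eta$ be the conditional law of $X_0$ given $Y$, so that $\xi=\eta V$. Then $\mu_n=E[\eta P_{0,n}]$, and
$$d(\eta P_{0,s},\pi_s)\le(1,\,U_s+\xi\Pi_{0,s})\qquad(s\ge0).$$
Let $(u_n,v_n)_{n\ge s}$ be the orbit started at time $s$ from the right side. By Lemma 5,
$$\|\mu_n-\mu_*\|\le2Eu_n,\qquad\|\mu_n-\mu_*\|_V\le2E(u_n+v_n)\le4Ev_n.\tag{9}$$

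## 4. Proof of Theorem 1

### 4.1 Estimates from the marginal

We use the classical rearrangement inequality: for nondecreasing $f_i:\mathbb N\to[0,\infty)$ and any finitely many times $t_i$,
$$E\prod_if_i(N_{t_i})\le E\prod_if_i(N).\tag{10}$$
For indicators it says $P(\bigcap_i\{N_{t_i}\ge m_i\})\le P(N\ge\max_im_i)$. The general case follows because each $f_i$ is a nonnegative combination of such indicators.

The functions $K$ and $1-\lambda$ are nondecreasing. Applying (10) term by term to the series for $U_t$ gives $EU_t\le E\,b(N)<\infty$. In the same way, for $0<c\le1$,
$$E\Big[U_t\prod_{t\le r<t+k}(1-c\lambda_r)\Big]\le E\big[b(N)(1-c\lambda(N))^k\big].\tag{11}$$

Put $B(m)=E[b(N);N>m]$. When $N_s\le m$ we have $K_s\le b(m)\lambda_s$. Also $\sum_{s<t}\lambda_s\Pi_{s+1,t}\le1$, by telescoping. Hence
$$U_t\le b(m)+\sum_{s<t}K_s1_{\{N_s>m\}}\Pi_{s+1,t}.$$
By (10), for every event $A$,
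$$E(U_t-b(m))_+\le B(m),\qquad E[U_t;A]\le B(m)+b(m)P(A).\tag{12}$$

Fix an integer $k\ge1$ and define
$$\psi(m)=1\wedge e^{1-k/(160T(m))},\qquad\Psi=E[b(N)\psi(N)].$$
The function $\psi$ is nondecreasing. Since $\lambda\ge1/(2T)$, the right side of (11) is at most $\Psi$ when $c\ge1/3$.

**Lemma 7.** *Let $w$ be a $[0,1]$-valued measurable function on a space with a measure $\mathsf m$ of total mass at most $M\,E\,b(N)$. Let $e\ge0$, and suppose that $\mathsf m(w>\psi(m))\le MB(m)+e$ whenever $\psi(m)<1$. Then $\int w\,d\mathsf m\le M\Psi+e$.*

*Proof.* For $0\le x<1$ we have
$$\mathsf m(w>x)\le M\,E[b(N);\psi(N)>x]+e.$$
If $x<\psi(0)$, this follows from the bound on the total mass. Otherwise, take the infimum in the hypothesis over all $m$ with $\psi(m)\le x$. Now integrate over $x$. ∎

### 4.2 A pathwise counting lemma

Fix $m$ with $\psi(m)<1$, that is, $k>160T(m)$. In this subsection, $\lambda,\alpha,K,b,T$ without subscript or argument denote the values at $m$. Define
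$$(\beta,h,H)=\begin{cases}(1/b,\ \lambda,\ 1)&\text{under (Nest)},\\ (\lambda,\ \log(1+\lambda K),\ \log(1+K))&\text{under (Loc)}.\end{cases}$$
In both cases,
$$T=\frac H\lambda+\frac h{\alpha\lambda},\quad\log(1+\beta K)\le h,\quad\log(1+\beta b)\le H,\quad\beta b\ge1,\quad h\ge\frac\lambda2.$$
Set
$$j=\frac{\lambda k}{40h},\qquad S=\sum_{t=0}^{k-1}\frac{K_t}{K}1_{\{N_t>m\}}.$$
Then $j\le k$ and $\alpha j/4\ge k/(160T)$. Since $\lambda(N)\le\lambda$ on $\{N>m\}$,
$$b(m)\,ES\le kB(m).\tag{13}$$

Consider an orbit $(u_t,v_t)_{t\ge0}$ with $u_0=1$. Call a time $t$ *high* if $N_t>m$, and *low* otherwise. A low time is a *success* if $u_{t+1}\le(1-\alpha/4)u_t$, and is *idle* otherwise.

**Lemma 8.**

*(i) If $v_0\le3b$ and $S\le j$, then $u_k\le\psi(m)$.*

*(ii) There are at most $j$ successes $t\ge0$ with $u_t>\psi(m)$.*

*Proof.* We first record two implications that follow directly from the definition of $F_t$:
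$$\begin{aligned}v_t\le\tfrac32b_tu_t&\ \Longrightarrow\ u_{t+1}\le(1-\alpha_t/4)u_t,\\ v_t>\tfrac32b_tu_t&\ \Longrightarrow\ v_{t+1}\le(1-\lambda_t/3)v_t.\end{aligned}\tag{14}$$
Under (Nest), at a low time, the first implication also holds with $b,\alpha$ in place of $b_t,\alpha_t$.

(i) Put $G_t=u_t+\beta v_t$. Let $t$ be idle.

* Under (Loc), (14) forces $v_t>\frac32b_tu_t$. Hence $\lambda_tv_t\ge\frac32u_t$.
* Under (Nest), it forces $v_t>\frac32bu_t\ge\frac32b_tu_t$. Hence $\beta v_t\ge\frac32u_t$.

In both cases $\beta\lambda_tv_t\ge\frac32\lambda u_t$. Also $\beta\lambda_tv_t\ge\lambda\beta v_t$. Together these give $\beta\lambda_tv_t\ge\frac35\lambda G_t$. By the second implication in (14),
$$G_{t+1}\le G_t-\tfrac13\beta\lambda_tv_t\le(1-\lambda/5)G_t\qquad(t\text{ idle}).$$

At every time, $G_{t+1}\le(1+\beta K_t)G_t$. The logarithm of this factor is at most $h$ at a low time. By concavity it is at most $hK_t/K$ at a high time.

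Let $J$ be the number of successes in $[0,k)$. If $J>j$, then $u_k\le e^{-\alpha j/4}\le\psi(m)$.

Suppose $J\le j$. There are at most $S$ high times in $[0,k)$, hence at least $k-J-S$ idle times. Also $G_0\le1+3\beta b\le(1+\beta b)^2\le e^{2H}$. Therefore
$$\log u_k\le\log G_k\le2H-\frac{\lambda k}5+\Big(h+\frac\lambda5\Big)(J+S)\le2H-\frac{\lambda k}5+4hj=2H-\frac{\lambda k}{10}.$$
Since $\lambda k>160H$, this is at most $-\lambda k/20\le-k/(40T)$. So $u_k\le\psi(m)$.

(ii) Suppose there are at least $i\ge1$ such successes. At the $i$-th one,
$$e^{1-\alpha j/4}\le\psi(m)<u_t\le e^{-\alpha(i-1)/4}.$$
Hence $i<j+1-4/\alpha<j$. ∎

### 4.3 The main estimate

**Proposition 9.** *Let $\zeta\ge0$ be any random variable, and let $(u_t,v_t)$ be the orbit started from $(1,U_0+\zeta)$. Then $Ev_n\le43\Psi+2E\zeta$ for all $n\ge4k$.*

Throughout the proof, $m$ is any level with $\psi(m)<1$, and $j,S$ are as in §4.2. By (7), $v_t\le U_t+\zeta\Pi_{0,t}$. By (12),
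$$b(m)\,P(v_0>3b(m))\le E(v_0-b(m))_+\le B(m)+E\zeta.\tag{15}$$

*Proof under (Nest).* Here $j=k/40$. Lemma 8(i), Markov's inequality, (13) and (15) give
$$b(m)\,P(u_k>\psi(m))\le41B(m)+E\zeta.$$
By (12), $E[U_n;u_k>\psi(m)]\le42B(m)+E\zeta$. Lemma 7, with $d\mathsf m=U_n\,dP$, yields $E[U_nu_k]\le42\Psi+E\zeta$. Finally,
$$v_n=\Pi_{k,n}v_k+\sum_{k\le s<n}K_su_s\Pi_{s+1,n}\le U_k\Pi_{k,2k}+\zeta+u_kU_n.$$
The first term has mean at most $\Psi$, by (11). ∎

*Proof under (Loc).* Now $j$ can be much smaller than $k$, and the preceding argument would lose a factor of order $k/j$. We recover it by averaging over the final time and using Lemma 8(ii).

**Step 1: the case $\zeta=0$.** Put
$$I_s=1_{\{v_s\le\frac32b_su_s\}},\qquad\Pi'_{s,t}=\prod_{s\le r<t}(1-\lambda_r/3),\qquad Z_s=\sum_{r>s}\Pi'_{s+1,r}.$$
By (14), $v_{s+1}\le(1-\lambda_s/3)v_s+K_sI_su_s$. So for $2k<t\le3k$,
$$v_t\le U_k\Pi'_{k,2k}+\sum_{k\le s<t}K_sI_su_s\Pi'_{s+1,t}.$$
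Average over these $k$ values of $t$, and use (8) and (11):
$$Ev_{3k}\le\Psi+\frac1k\sum_{s=k}^{3k-1}E[K_sI_sZ_s\,u_s].\tag{16}$$

Let $\mathsf m$ be the measure on $\Omega\times\{k,\dots,3k-1\}$ with density $K_sI_sZ_s/k$ with respect to $P$ times counting measure. By (10), $E[K_sZ_s]\le3E\,b(N)$, so its total mass is at most $6E\,b(N)$. To bound $\mathsf m(u_s>\psi(m))$, expand $Z_s$ and split the pairs $(s,r)$ into three classes.

*Class 1: $s$ high.* By (10), $E[K_s1_{\{N_s>m\}}Z_s]\le3B(m)$. This class contributes at most $6B(m)$.

*Class 2: $s$ low, $r$ high.* By (10),
$$K(m)\sum_{r>s}E\big[\Pi'_{s+1,r}1_{\{N_r>m\}}\big]\le K(m)\,E[3/\lambda(N);N>m]\le3B(m).$$
This class also contributes at most $6B(m)$.

*Class 3: $s$ and $r$ low.* For low $r$,
$$\Pi'_{s+1,r}\le\frac3{\lambda(m)}\big(\Pi'_{s+1,r}-\Pi'_{s+1,r+1}\big),$$
so these terms sum to at most $3/\lambda(m)$. The class therefore contributes at most $3b(m)E\Gamma/k$, where $\Gamma$ counts the low times $s\ge k$ with $I_s=1$ and $u_s>\psi(m)$.

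By (14), each such $s$ is a success. Hence $\Gamma\le j$, by Lemma 8(ii). Moreover, $\Gamma=0$ unless $u_k>\psi(m)$, which by Lemma 8(i) forces $S>j$ or $v_0>3b(m)$. Thus
$$\Gamma\le S+k\,1_{\{v_0>3b(m)\}}.$$
By (13) and (15), this class contributes at most $6B(m)$.

Lemma 7 now applies with $M=18$. By (16) and (8),
$$Ev_{0,t}\le19\Psi\qquad(t\ge3k).\tag{17}$$

**Step 2: general $\zeta$.** Let $A=\{\zeta\Pi_{0,k}>U_k\}$. Off $A$ we have $(u_k,v_k)\le2(1,U_k)$, so $v_n\le2v_{k,n}$ by homogeneity. On $A$ we use $v_n\le U_n+\zeta$. By (17),
$$Ev_n\le38\Psi+E\zeta+E[U_n;A].$$

Suppose at least $k/2$ of the times in $[0,k)$ are low. Then
$$\frac{U_k}{\Pi_{0,k}}\ge\sum_{s=0}^{k-1}\frac1{\Pi_{0,s+1}}\ge\sum_{i=1}^{\lceil k/2\rceil}(1-\lambda(m))^{-i}\ge\frac{e^{\lambda(m)k/2}-1}{\lambda(m)}\ge b(m),$$
because $\lambda(m)k>160\log(1+K(m))$. So on $A$, either $\zeta>b(m)$ or more than $k/2$ of these times are high. Markov's inequality gives
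$$b(m)P(A)\le E\zeta+2b(m)P(N>m)\le E\zeta+2B(m).$$
By (12), $E[U_n;A]\le3B(m)+E\zeta$. Lemma 7, with $w=1_A$ and $d\mathsf m=U_n\,dP$, gives $E[U_n;A]\le3\Psi+E\zeta$. Hence $Ev_n\le41\Psi+2E\zeta$. ∎

### 4.4 Conclusion of the proof

By dominated convergence, $\Psi\to0$ as $k\to\infty$. So $Eu_{0,n}\le Ev_{0,n}\to0$, and Lemma 6 provides $\mu_*$ with $\mu_*V\le EU_0\le E\,b(N)$.

For $n\ge5$, let $k=\lfloor n/5\rfloor$. Use (9) with $s=k$, and apply Proposition 9 to the environment shifted by $k$, with $\zeta=\xi\Pi_{0,k}$. This gives
$$\|\mu_n-\mu_*\|_V\le172\,\Psi+8E[V(X_0)\Pi_{0,k}].$$
Since $k\ge n/5-1$ and $T\ge1$, we have $\Psi\le e^{1+1/160}\,\mathcal R_T(n/800)$. This proves (4). For $n<5$, (4) follows from (9) with $s=0$ and the bound $v_n\le U_n+\xi$.

By (10), $E\Pi_{0,k}\le E(1-\lambda(N))^k\to0$, so $\Pi_{0,k}\downarrow0$ a.s. Both terms of (4) therefore tend to zero by dominated convergence. Finally, (11) gives
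$$E\Pi_{0,k}\le E[U_0\Pi_{0,k}]\le\tfrac32\,\mathcal R_T(n/800),$$
which proves the last assertion of Theorem 1. ∎

### 4.5 Comparison with (2)

Assume $r_1(0)+r_2(0)<\infty$, and let $n\ge1$. Since $P(N\ge g(i))\le\ell(i)\to0$,
$$E[b(N);N\ge g(n)]\le\sum_{i\ge n}b(g(i+1))\,\ell(i)\le r_2(n).$$
In particular, $E\,b(N)<\infty$.

We have $1/T_{\rm nest}\ge\alpha\lambda$. So on $\{N<g(n)\}$, the integrand of $\mathcal R_{T_{\rm nest}}(n)$ is at most $(be^{-n\alpha\lambda/2})(g(n))$. This is at most $r_1(n)$: bound each term of $r_1(n)$ below by replacing its level with $g(n)$, and sum the geometric series. Hence
$$\mathcal R_{T_{\rm nest}}(n)\le r_1(n)+r_2(n).$$
If $EV(X_0)^2<\infty$, then Cauchy–Schwarz and (10) also give
$$E[V(X_0)\Pi_{0,n}]\le C\big(e^{-n\lambda(g(n))}+\sqrt{\ell(n)}\big)\le C(r_1(n)+r_2(n)).$$

## 5. Proof of Theorem 2

Put $p_m=P(N=m)$ and $\kappa=\alpha\wedge\lambda$. Fix $m_*$ with $p_{m_*}>0$. We use the inequality $1-x\ge e^{-3x/2}$ for $0\le x\le1/3$.

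**The environment.** Take integers $L(m)\ge1$ and weights $w_m\ge0$ with $\sum_mw_mL(m)=1$, $L(m_*)=1$ and $w_{m_*}>0$. The states are the pairs $(m,i)$ with $w_m>0$ and $0\le i<L(m)$. The transitions are as follows.

* From $(m,i)$ with $i<L(m)-1$, move to $(m,i+1)$.
* From $(m,L(m)-1)$, move to $(m,0)$ with probability $1-\kappa(m)$. Otherwise move to $(m',0)$, where $m'$ is drawn with probability proportional to $w_{m'}\kappa(m')$.

This chain is irreducible and aperiodic, and its stationary law gives mass $w_m$ to $(m,i)$. Set $\mathrm{lev}(m,0)=m$, and $\mathrm{lev}(m,i)=m_*$ for $i\ge1$.

**The kernels.** Let $\mathcal X=[0,\infty)\times\{0,1\}$ and $V(z,f)=z$. Write $X_t=(z_t,f_t)$, and call $f_t$ the flag. At level $m$, put $z'=(1-\lambda(m))z+K(m)$. There are two kinds of step from $(z,f)$.

* A *plain step* moves to $(z',f)$.
* A *reset step* moves to $(0,0)$ with probability $\alpha(m)$, and otherwise to $(z'/(1-\alpha(m)),f)$.

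Both satisfy (D) with equality. A zero flag stays zero. Since the limit $\mu_*$ of Theorem 1 is also the limit from $(0,0)$, it is concentrated on $\{f=0\}$.

**Proof of (a).** Take $L\equiv1$, $w=p$ and $X_0=(0,1)$, and always use the reset step. Then (Nest) holds with $\nu=\delta_{(0,0)}$. Inside the expectations below, $b,K,\lambda,\alpha,\kappa$ without subscripts are evaluated at $N$.

Equality in (D) gives $\mu_nV=\sum_{i=0}^{n-1}E[K_0\Pi_{1,i+1}]$. Restricting the $i$-th term to the event $N_0=\dots=N_i$ gives
$$\sum_{i\ge n}E[K_0\Pi_{1,i+1}]\ge\sum_{i\ge n}E\big[K(1-\lambda)^i(1-\kappa)^i\big]\ge\tfrac12E\big[b(1-\lambda)^n(1-\kappa)^n\big].\tag{18}$$
If $Eb=\infty$, the case $n=0$ shows that $\mu_nV\to\infty$. If $Eb<\infty$, then by Theorem 1 the left side of (18) equals $\mu_*V-\mu_nV$.

On the event $N_0=\dots=N_{n-1}=m$, the quantities $e_t=E[z_tf_t\mid Y]$ satisfy $e_0=0$ and
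$$e_{t+1}=(1-\lambda(m))e_t+K(m)(1-\alpha(m))^t\qquad(t<n).$$
Therefore
$$E[z_nf_n]\ge E\big[b(1-\kappa)^n(1-\alpha)^n\big(1-(1-\lambda)^n\big)\big].$$
Test $\mu_n-\mu_*$ against the function $z(2f-1)$. Using $x+y(1-x)\ge x\vee y$ for $x,y\in[0,1]$, we get
$$\|\mu_n-\mu_*\|_V\ge2E[z_nf_n]+\mu_*V-\mu_nV\ge\tfrac12E\big[b(1-\kappa)^{2n}\big].$$
Since $\kappa\le2/T_{\rm nest}$, this is at least $\frac12\mathcal R_{T_{\rm nest}}(6n)$. ∎

**Proof of (b).** At level $m$, use the reset step if $z\le4b(m)$, and the plain step otherwise. Then (Loc) holds. Put
$$L(m)=\lceil\epsilon\log(1+K(m))\rceil.$$
For small enough $\epsilon>0$, we have $L(m_*)=1$,
$$\sum_mp_m(L(m)-1)\le\epsilon E\log(1+K(N))\le p_{m_*}/2,$$
and
$$(2/3)^iK(m)>4b(m_*)\qquad\text{for }1\le i<L(m).\tag{19}$$
To see (19), note that $L(m)\ge2$ forces $1+K(m)>e^{1/\epsilon}$, while the left side is at least $K(m)(1+K(m))^{-\epsilon}$.

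Set $w_m=p_m$ for $m\ne m_*$, and $w_{m_*}=p_{m_*}-\sum_mp_m(L(m)-1)$. Then $N$ has law $p$, and $w_m\ge p_m/2$ for all $m$.

Start from $X_0=(U_0,1)$. By induction, $z_t\ge U_t$ as long as the flag is $1$. If $Y_t=(m,i)$ with $i\ge1$, then $U_t\ge(2/3)^iK(m)$, so by (19) the step is plain. Thus the flag can be lost only at times when $Y_t$ has second coordinate $0$.

Let $A_m$ be the event that $Y_0,\dots,Y_{n-1}$ all have first coordinate $m$ and that $Y_{n-1}=(m,0)$. These events are disjoint. Since $\kappa\le\alpha$,
$$P(A_m)\ge w_m(1-\alpha(m))^{n/L(m)+1}.$$
On $A_m$ there are at most $n/L(m)+1$ times in $[0,n)$ at which the flag can be lost, each with probability at most $\alpha(m)$. If the flag survives, then $z_n\ge K(m)$. Hence
$$\|\mu_n-\mu_*\|_V\ge E[z_nf_n]\ge\sum_mw_mK(m)(1-\alpha(m))^{2n/L(m)+2}.$$
Since $\inf\lambda>0$, we have $K\ge c\,b$ and $T_{\rm loc}\le CL/\alpha$. The first claim follows.

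For the second claim, start from $(0,1)$. In the definition of $A_m$, replace the condition $Y_{n-1}=(m,0)$ by $Y_0=(m,0)$. On this event, while the flag is $1$, we still have $z_t\ge(2/3)^iK(m)$ whenever $Y_t=(m,i)$ with $i\ge1$. The same count gives
$$\|\mu_n-\mu_*\|\ge P(f_n=1)\ge\sum_mw_m(1-\alpha(m))^{2n/L(m)+2}\ge c\,E\,e^{-Cn/T_{\rm loc}(N)}.\qquad∎$$

## 6. Proofs of Corollary 3 and Theorem 4

**Proof of Corollary 3.** For almost every $Y$, and for all $s$ and $x$, Lemma 5 gives
$$\tfrac12\|\delta_xP_{s,n}-\pi_n\|\le(1+V(x))\,u_{s,n}\to0\qquad(n\to\infty).$$
Here $u_{s,n}\to0$ a.s., because it is nonincreasing in $n$ and its mean tends to $0$. So, given $Y$, a tail event of the path has the same probability from every starting time and state. By Lévy's zero–one law, this probability is $0$ or $1$.

Let $X^*$ be the chain with conditional initial law $\pi_0$. It is stationary, so $\frac1n\sum_{t=1}^n\phi(X_t^*)$ converges a.s. and in $L^1$ to a tail-measurable limit $\Lambda$. Conditional tail triviality and the ergodicity of $Y$ give
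$$\Lambda=E[\Lambda\mid Y]=\lim_n\frac1n\sum_{t=1}^n\pi_t\phi=\mu_*\phi.$$
Convergence of the averages to $\mu_*\phi$ is a tail event, so it also holds a.s. for $X$.

If $|\phi|^r\le C(1+V)$, then $\|\mu_n-\mu_*\|_V\to0$ makes the variables $|\phi(X_n)|^r$ uniformly integrable. By convexity, so are the $r$-th powers of the absolute averages. This gives convergence in $L^r$. ∎

**Proof of Theorem 4.** By the ergodic theorem, as $i\to\infty$,
$$\tfrac1i\log\Pi_{-i,0}\to E[\log\gamma_0\mid\mathcal I]<0,\qquad\tfrac1i\log K_{-i}\to0\quad\text{a.s.}$$
So $U_0<\infty$ a.s., and Section 3 applies.

Consider the orbit started from $(1,U_0+\xi)$, and put $c_0=1-2/\theta$. Call $t$ *active* if $v_t\le R_tu_t/\theta$.

* At an inactive time, $v_{t+1}\le\tilde\gamma_tv_t$.
* At an active time, $u_{t+1}\le(1-c_0a_t)u_t$. Since $u_t\le v_t$, also $v_{t+1}\le(\gamma_t+K_t)v_t\le e^{\chi_t}\tilde\gamma_tv_t$.

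Let $\mathcal A$ be the set of active times in $[0,n)$, and let $W=\sum_{t\in\mathcal A}\chi_t$. If $W\le\delta n$, then
$$u_n\le1\wedge v_n\le1\wedge\Big(e^{\delta n}(\xi+U_0)\prod_{t=0}^{n-1}\tilde\gamma_t\Big).$$
If $W>\delta n$, Jensen's inequality with the weights $\chi_t/W$ gives
$$u_n\le\exp\Big(-c_0\sum_{t\in\mathcal A}a_t\Big)\le\sum_{t\in\mathcal A}\frac{\chi_t}We^{-c_0Wa_t/\chi_t}\le\frac1{\delta n}\sum_{t=0}^{n-1}\chi_te^{-c_0\delta na_t/\chi_t}.$$
So $Eu_n$ is at most the right side of (5).

The second term of (5) tends to $0$, because $\chi_0$ is integrable. The limit superior of the first term is at most $P(E[\log\tilde\gamma_0\mid\mathcal I]\ge-\delta)$, which tends to $0$ with $\delta$. Hence $Eu_n\to0$. The case $\xi=0$ shows that Lemma 6 applies, and (9) with $s=0$ completes the proof. ∎

**Proof of (6).** Under (3), $\tilde\gamma=(1+\theta\varepsilon/2)\gamma$. Choose $\theta>2$, $\delta>0$ and $\rho>\bar\gamma$ such that $e^\delta(1+\theta\varepsilon/2)\rho<1$. For large $n$,
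$$E[U_0\Pi_{0,n}]=\sum_{i\ge n}E[K_0\gamma_1\cdots\gamma_i]\le C\rho^n.$$
By the Borel–Cantelli lemma and the ergodic theorem, $E[\log\gamma_0\mid\mathcal I]\le\log\rho$ a.s. So Theorem 4 applies. Here $\xi$ is constant and $\xi+U_0\le(1+\xi)U_0$, so the first term of (5) decays exponentially. ∎
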